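\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Two averaged functions and the catastrophe surface]{Two averaged functions almost always determine the catastrophe surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Averaging theory, bifurcation theory, catastrophe theory, stratifications, prevalence}
\subjclass[2020]{34C29, 37G15, 58K35, 58A35}

\begin{abstract}
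The periodic solutions of a system in the standard form of averaging make up a set in the space of coordinates and parameters, its catastrophe surface. Pereira, Jeffrey and Novaes proved that the guiding system determines this set locally when it is a $\mathcal K$-universal unfolding. We show that with one more order of averaging no hypothesis on the guiding system is needed. For every smooth guiding system, in any number of variables and parameters, and for almost every next averaged function, these two functions determine the catastrophe surface over compact sets up to a fibred homeomorphism. They also determine the linear stability type of every periodic solution on it. Examples show that `almost every' cannot be replaced by `Baire generic', nor `homeomorphism' by `diffeomorphism'. We also prove that the guiding system alone determines the surface up to a fibred diffeomorphism if and only if it is $\mathcal K$-versal.
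\end{abstract}

\maketitle

\section{Introduction}

Averaging replaces a slow, periodically forced system $\dot X=\e f(t,X,\mu,\e)$ by an autonomous series $\e^\ell g_\ell(x,\mu)+\e^{\ell+1}g_{\ell+1}(x,\mu)+\cdots$, whose leading coefficient defines the \emph{guiding} system. A simple equilibrium of the guiding system yields a periodic solution of the forced one \cite{SVM}. When equilibria are degenerate, one wants to know how many terms of the series are needed to describe the periodic solutions and their bifurcations as $\mu$ varies. In this paper we show that two terms are almost always enough, however degenerate the first one is.

Folds and Hopf bifurcations of the guiding system are treated in \cite{GH,CN20}. The closest work to ours is that of Pereira, Jeffrey and Novaes \cite{PJN}. Their Theorem 1 says that if $g_\ell$ is a $\mathcal K$-universal unfolding of a germ of finite codimension, then for $\e\ne0$ the periodic solutions are locally the image of the zeros of $g_\ell$ under a fibred diffeomorphism. They also treat two non-versal scalar families, the transcritical and the pitchfork, assuming $g_{\ell+1}(0,0)\neq0$. Pereira \cite{P} has since obtained topological normal forms for the Poincar\'e map for universal unfoldings with one centre direction, and conditions for Neimark--Sacker bifurcations. In another direction, Lyapunov--Schmidt reduction gives individual branches of periodic solutions and their stability \cite{CLN,CN22}. Each of these results assumes a particular structure for the leading term.

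Here $g_\ell$ is an arbitrary smooth map. It may be non-versal, have continua of equilibria, or be flat. We prove that for almost every $g_{\ell+1}$, and for all higher order terms, the bifurcation diagram of periodic solutions is that of the equilibria of $g_\ell+\e g_{\ell+1}$, stability included. The description holds over any compact set and for all small $\e$. We also prove a converse to the theorem of \cite{PJN}.

The difficulty is that there is no normal form to reduce to, and the diagram may change infinitely often as $\e\to0$. We therefore work on each dyadic range of $\e$ separately. On such a range we show that, outside a small set of choices of $g_{\ell+1}$, the higher order terms can be removed by an isotopy which preserves a fine grid. The grid keeps the isotopies small, so that they fit together at $\e=0$.

Several ingredients are borrowed. Our stratification of jet space is modelled on Mather's \cite{M76,GWPL}, and our condition on critical points comes from stratified Morse theory \cite{GM}. The measure estimate follows Yomdin's approach to quantitative transversality \cite{YC}. Polynomial perturbations as a meaning for `almost every' are due to Hunt, Sauer and Yorke \cite{HSY}, and were combined with interpolation and summable measure estimates by Kaloshin and Hunt \cite{KH}.

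Section \ref{sec:results} states the results, and Section \ref{sec:examples} shows their scope and limits through examples. Section \ref{sec:prelim} collects the tools used in the proofs, which occupy Section \ref{sec:proofs}.

\section{Overview of results}\label{sec:results}

Let $D\subset\R^n$ and $\Sigma\subset\R^k$ be open, with $n\ge1$ and $k\ge0$. Consider
\begin{equation}\label{eq:system}
\dot X=\e f(t,X,\mu,\e),\qquad (t,X,\mu,\e)\in\R\times D\times\Sigma\times(-\e_0,\e_0),
\end{equation}
where $f$ is smooth (that is, $C^\infty$) and $T$-periodic in $t$. Its time-$T$ map $\Pi(x,\mu,\e)$ is defined near $D\times\Sigma\times\{0\}$. As in \cite{PJN}, the \emph{catastrophe surface} is
\[
M_\Pi=\{(x,\mu,\e):\Pi(x,\mu,\e)=x\}.
\]
We write $Z_G$ for the zero set of a map $G$, and $V_{\e=0}$ for $V\cap\{\e=0\}$.

\subsection{Fibred maps}

Following \cite{PJN}, we call a map \emph{strongly fibred} if it has the form
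\[
\Phi(x,\mu,\e)=\big(\Phi_1(x,\mu,\e),\Phi_2(\mu,\e),\Phi_3(\e)\big).
\]
A strongly fibred homeomorphism between two catastrophe surfaces matches their bifurcation diagrams at fixed $\e$, and the numbers of solutions at corresponding parameter values.

\subsection{Averaged functions and determining pairs}

A $T$-periodic change of variables, equal to the identity at $t=0$, makes \eqref{eq:system} autonomous to any prescribed order without changing $\Pi$ \cite[Section 2.9]{SVM}. The resulting coefficients $g_1,g_2,\dots$ are the stroboscopic averaged functions. If $g_1=\dots=g_{\ell-1}=0$, the system becomes
\begin{equation}\label{eq:averaged}
\dot x=\e^\ell\big(g_\ell(x,\mu)+\e g_{\ell+1}(x,\mu)\big)+\e^{\ell+2}\tilde f(t,x,\mu,\e).
\end{equation}

\begin{definition}\label{def:det}
A pair of smooth maps $g,h:D\times\Sigma\to\R^n$ is \emph{determining} if the following holds for every compact $K_0\subset D\times\Sigma$ and every system \eqref{eq:averaged} with $g_\ell=g$ and $g_{\ell+1}=h$. There are neighbourhoods $U,V$ of $K_0\times\{0\}$ and a strongly fibred homeomorphism $\Phi:U\to V$, equal to the identity on $\{\e=0\}$, such that
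\begin{equation}\label{eq:main}
M_\Pi\cap V=\Phi\big(Z_{g+\e h}\cap U\big)\cup V_{\e=0}.
\end{equation}
\end{definition}

\subsection{Statement of the main result}

\begin{theorem}\label{thm:main}
There is an integer $d=d(n,k)$ with the following property. Let $g,h:D\times\Sigma\to\R^n$ be arbitrary smooth maps. Then, for Lebesgue almost every polynomial map $p:\R^{n+k}\to\R^n$ of degree at most $d$, the pair $(g_\ell,g_{\ell+1})=(g,h+p)$ is determining. Moreover, $\Phi$ can be chosen so that:
\begin{enumerate}[label=(\roman*)]
\item if $z=(x,\mu,\e)\in U$ is a zero of $g_\ell+\e g_{\ell+1}$ with $\e\neq0$, then the numbers of eigenvalues of $\e^\ell\p_x(g_\ell+\e g_{\ell+1})(z)$ with negative, zero and positive real part equal the numbers of eigenvalues of $\p_x\Pi(\Phi(z))$ inside, on and outside the unit circle;
\item with $\theta=\frac1{2(n+1)(k+1)}$, we have, uniformly on $U$,
\[
|\Phi_1-x|+|\Phi_2-\mu|=O(|\e|^\theta),\qquad \Phi_3(\e)=\e+O(|\e|^{1+\theta}).
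\]
\end{enumerate}
\end{theorem}

The guiding system is not perturbed, and the exceptional set of $p$ does not depend on the remainder $\tilde f$. Adding $\e^{\ell+1}p(X,\mu)$ to the right-hand side of \eqref{eq:system} adds $p$ to $g_{\ell+1}$ and leaves the earlier averaged functions unchanged. Thus every system satisfies the conclusion after almost any such addition.

The theorem does not provide a test for an individual $g_{\ell+1}$, and we do not claim that $d$ or $\theta$ is optimal.

\subsection{When the guiding system suffices}

Suppose $g(0,0)=0$, and put $g^0=g(\cdot,0)$. Let $\cE_x$ be the ring of smooth germs at $x=0$, and $\langle g^0\rangle$ the ideal generated by the components of $g^0$. By the usual criterion \cite{Mar}, $g$ is a $\mathcal K$-versal unfolding of $g^0$ exactly when
\begin{equation}\label{eq:versal}
\cE_x^n=\p_xg^0\cdot\cE_x^n+\langle g^0\rangle\cE_x^n+\operatorname{span}_\R\{\p_{\mu_i}g(\cdot,0)\}.
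\end{equation}

\begin{theorem}\label{thm:versal}
Let $g(0,0)=0$ and $\ell\geq1$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $g$ is $\mathcal K$-versal at the origin.
\item For every system \eqref{eq:averaged} with $g_\ell=g$ there is a strongly fibred diffeomorphism $\Phi:U\to V$ between neighbourhoods of the origin, with $\Phi(0)=0$ and
\[
M_\Pi\cap V=\Phi\big((Z_g\times\R)\cap U\big)\cup V_{\e=0}.
\]
\end{enumerate}
When they hold, one can take $\Phi_3(\e)=\e$ and $\Phi$ equal to the identity on $\{\e=0\}$.
\end{theorem}

The implication (a)$\Rightarrow$(b) contains \cite[Theorem 1]{PJN} and follows from Martinet's classical argument \cite{Mar}. The converse shows that versality is the exact range of that conclusion.

\subsection{A discussion of topological conjugacy}

Theorem \ref{thm:main} cannot be strengthened to a conjugacy between $\Pi$ and the time-$T$ map of the truncated system. Take $k=0$ and $\ell=1$, let $g$ have a hyperbolic limit cycle, and let $h$ be arbitrary. The period of the corresponding cycle of $\e(g+\e h)$ tends to infinity as $\e\to0$. So for each large integer $j$ there is a small $\e_j$ at which the cycle $\gamma_j$ has least period $jT$.

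This cycle gives an embedded circle in $\R^n\times(\R/T\Z)$. Add a $T$-periodic term equal to $c_j(x-\gamma_j(t))$ near this circle, cut off near $\e=\e_j$. If $c_j>0$ decreases fast enough, the sum of these terms is smooth and flat at $\e=0$. The multipliers of $\gamma_j$ are multiplied by $\exp(c_jjT)$, so $\Pi$ acquires a hyperbolic periodic point of period $j>1$. The time-$T$ map of an autonomous flow has no such point.

\section{The theory in practice: scope and limits}\label{sec:examples}

If the system $\dot x=\e^\ell G(x,\mu,\e)$ is already autonomous, with flow $\phi_t$, then
\begin{equation}\label{eq:auto}
\Pi-x=\e^\ell\Big(\int_0^T\p_x\phi_t\,\dd t\Big)G .
\end{equation}
Hence, over a compact set and for small $\e\neq0$, the fixed points of $\Pi$ are the zeros of $G$. We use this to build counter-examples.

\subsection{Example: degenerate guiding systems}

The planar family $g=(\mu-|x|^2)x$ has a circle of equilibria for $\mu>0$, and its germ at $\mu=0$ has infinite codimension. It has no versal unfolding, but Theorem \ref{thm:main} applies to it. The family $g=(x_2,x_1^2+\mu)$ considered in \cite{PJN} is versal, but it has a branch of centres and so does not decide stability. Theorem \ref{thm:main}(i) decides it for almost every $g_{\ell+1}$, up to and including the fold.

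For $n=k=1$ and $g=x^2+\mu^2$, Lemma \ref{lem:exact} below shows that there are no periodic solutions near the origin when $\e$ is small and $\e g_{\ell+1}(0,0)>0$. Since $Z_g$ is not empty, the term $\e h$ cannot be dropped from \eqref{eq:main}, even for almost every $h$. The system $\dot x=\e(g+\e^2)$ shows that $(g,0)$ is not determining, so exceptional pairs exist.

\subsection{A counter-example to Baire genericity}

There is a smooth $g$ for which the set of $h$ with $(g,h)$ determining is meagre. Take $D=\R$ and $k=0$. Let $(p_j)$ be a dense sequence in $C^\infty(\R)$. Let $\chi_j$ be smooth functions with disjoint supports in $(0,1)$, with $\chi_j=1$ on an interval $I_j$. Choose $\e_j>0$, with $\e_{j+1}<\e_j/4$, decreasing so fast that $g=-\sum\e_j\chi_jp_j$ is smooth.

The functions $h$ with $\|h-p_j\|_{C^j[-j,j]}<\e_j^j$ for infinitely many $j$ form a dense $G_\delta$. Fix such an $h$ and a smooth $\beta$ supported in $(1/2,2)$ with $\beta(1)=1$. Summing over those $j$, put
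\[
u=\sum\beta(\e/\e_j)(p_j-h).
\]
Then $u$ is smooth and flat at $\e=0$, and $g+\e(h+u)$ vanishes on $I_j\times\{\e_j\}$ for infinitely many $j$.

Now take instead $u=\exp(-\e^{-2})(a_0+a_1x+a_2x^2)$. A triple zero of $g+\e(h+u)$ at $(x,\e)$, with $\e\ne0$, determines $a\in\R^3$ as a smooth function of $(x,\e)$. So for almost every $a$ the zero set is discrete on each level $\e\neq0$. If $(g,h)$ were determining, comparing the two systems over $K_0=[0,1]$ would embed an interval in a discrete set. In this example even the full averaged series fails to determine $M_\Pi$.

\subsection{A counter-example to smoothness}

Let $n=k=1$, $g=\mu-\sin^2x$ and $K_0=[\pi,8\pi]\times\{0\}$, and let $h$ be arbitrary. Take $G=g+\e h+\e^2R(x)$, where $R$ equals a constant $r_i$ near $x=i\pi$ for $i=1,\dots,8$. Near these points, $Z_G$ has folds over the curves
\[
\mu=a_i\e+(b_i-r_i)\e^2+O(\e^3),
\]
with $a_i,b_i$ independent of $R$. For $\Phi$ as in \eqref{eq:main}, the map $(\Phi_2,\Phi_3)$ sends the eight curves with $r=0$ to those with the given $r$. If it is a $C^2$ diffeomorphism, then $r\in\R^8$ is a rational function of its $2$-jet at the origin, which has at most seven coefficients. Thus, for every $h$ and almost every $r$, $\Phi$ cannot be a $C^2$ diffeomorphism.

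\section{Preliminaries}\label{sec:prelim}

\subsection{The Poincar\'e map and an autonomous model}

The next lemma modifies the displacement function so that it also records stability.

\begin{lemma}\label{lem:exact}
For a system \eqref{eq:averaged} there is a smooth map $G=g_\ell+\e g_{\ell+1}+\e^2R$, defined near $D\times\Sigma\times\{0\}$, whose zeros with $\e\neq0$ are exactly the fixed points of $\Pi$ there. At these points $\p_x\Pi=\exp(T\e^\ell\p_xG)$.
\end{lemma}

\begin{proof}
Integrating \eqref{eq:averaged} gives $\Pi=x+\e^\ell\Delta$, with $\Delta$ smooth and
\[
\Delta=T(g_\ell+\e g_{\ell+1})+\tfrac12T^2\e^\ell(\p_xg_\ell)g_\ell+O(\e^2).
\]
Let $\varphi(z)=z^{-1}\log(1+z)=1-z/2+\cdots$ and $G=T^{-1}\varphi(\e^\ell\p_x\Delta)\Delta$. The matrix factor is invertible for small $\e$, and the terms in $(\p_xg_\ell)g_\ell$ cancel. At a zero, $T\e^\ell\p_xG=\log(\mathrm{Id}+\e^\ell\p_x\Delta)$.
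\end{proof}

\subsection{Germs, jets and interpolation}

A \emph{family} is a smooth map $F(x,b)=F_b(x)\in\R^n$, with $x\in\R^n$ and $b$ in a manifold $B$. Let $J^r$ be the space of $r$-jets of maps $\R^n\to\R^n$, source point included, and put $j^rF(x,b)=j^rF_b(x)$. The \emph{multiplicity} of a zero $x$ of $f$ is $\dim\cE_x/\langle f\rangle$, where $\cE_x$ is the ring of germs at $x$, with maximal ideal $\fm_x$. Its \emph{inertia} is the triple counting the eigenvalues of $\p_xf$ with negative, zero and positive real part. We use the following facts.

\begin{enumerate}[label=(F\arabic*),series=facts]
\item\label{F1} If the multiplicity is at most $m$, then $\fm_x^m\subset\langle f\rangle$, and nearby members of a family through $f$ have at most $m$ zeros near $x$. Having multiplicity greater than $m$ is an algebraic condition on the $m$-jet, whose codimension tends to infinity with $m$ \cite{GG,Tou}.
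\item\label{F2} (Malgrange preparation \cite[Chapter IV]{GG}.) Let $M$ be a finitely generated module over the ring of germs in $(x,b)$ at finitely many points $(x_i,b_0)$. Let $\fm_b$ be the maximal ideal of the ring $\cE_b$ of germs at $b_0$. Any finite set spanning $M/\fm_bM$ over $\R$ generates $M$ over $\cE_b$.
\item\label{F3} (Kergin interpolation \cite{Ker,MM}.) Given $q$ points of a fixed cube and a smooth $u$, some polynomial of degree at most $q(r+1)$ has the same $r$-jets as $u$ at these points and has coefficients bounded by $C\|u\|_{C^{q(r+1)}}$. The constant $C$ does not depend on $u$ or on the points.
\end{enumerate}

\subsection{Semialgebraic sets}

Sets defined from semialgebraic sets by first order formulas are semialgebraic. A semialgebraic set is a finite union of smooth semialgebraic manifolds, and $\dim(\overline X\setminus X)<\dim X$ for non-empty $X$. One can choose a point semialgebraically from each non-empty member of a semialgebraic family. For these facts see \cite{BCR,vdD}.

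\begin{lemma}\label{lem:volume}
Let $\cB$ range over a fixed semialgebraic family of subsets of a Euclidean space, and let $\mathbb B$ be a fixed ball. With constants independent of $\cB$:
\begin{enumerate}[label=(\alph*)]
\item for $0<\eta\le1$, the $\eta$-neighbourhood of $\cB$ meets $\mathbb B$ in volume at most $\operatorname{vol}(\cB\cap\mathbb B)+C\eta$;
\item if $e:\cB\to[0,4]$ also ranges over a fixed semialgebraic family, then $\int_{\cB\cap\mathbb B}|\nabla e|\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The boundary of $\cB$ lies in an algebraic hypersurface of bounded degree. The $\eta$-neighbourhood of such a hypersurface has volume $O(\eta)$ in $\mathbb B$ by \cite{Won}, which gives (a). On each line parallel to a coordinate axis, the domain of $e$ splits into a bounded number of points and intervals of monotonicity. Fubini's theorem gives (b).
\end{proof}

\subsection{Stratifications and isotopy}

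As in \cite{GWPL}, a \emph{Whitney stratification} is a locally finite partition into smooth manifolds satisfying Whitney's condition (b), and hence (a). Products and transverse pullbacks of Whitney stratifications are Whitney stratifications.

\begin{enumerate}[resume*=facts]
\item\label{F4} For disjoint semialgebraic manifolds $X,Y$, condition (b) for $X$ over $Y$ holds on a dense open subset of $Y$. For any disjoint manifolds, if (b) holds at a point of $Y\cap\overline X$, then $\dim X>\dim Y$ \cite[Chapter I]{GWPL}.
\item\label{F5} (Thom's second isotopy lemma in terms of vector fields, \cite[Chapter II]{GWPL}, \cite[\S11]{M70}.) Let $E,I$ be open intervals, and stratify $E\times I$ by finitely many lines $\{e_i\}\times I$ and their complement. Let $\psi$ be a smooth proper map from a locally closed Whitney stratified set to $E\times I$, sending each stratum submersively into a stratum. Assume Thom's condition: whenever points of a stratum $X$ tend to a point $y$ of a stratum $Y$, every limit of $\ker\dd(\psi|_X)$ contains $\ker\dd_y(\psi|_Y)$. Then the field $\p_s$ along $I$ lifts to a field which is smooth on, and tangent to, each stratum. Its flow is continuous and is defined as long as $s\in I$.
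\end{enumerate}

\section{Proof of theorems}\label{sec:proofs}

We first give each zero a type, which measures its codimension, and list four events that can obstruct an isotopy. We then construct the isotopy in their absence, and show that they almost never occur.

The \emph{faces} of the grid of mesh $\delta$ in a Euclidean space are the products of points of $\delta\Z$ and open intervals between consecutive such points. Its \emph{cells} are the closures of the open faces.

\subsection{Auxiliary results: polynomial models}

Let $\cP_a$ be the space of polynomial maps $\R^n\to\R^n$ of degree at most $a$. The \emph{polynomial family} is $(x,f)\mapsto f(x)$, with parameter $f\in\cP_a$. A map $\lambda:B\to\cP_a$ is also regarded as the family $\lambda(b)(x)$.

\begin{lemma}\label{lem:model}
Let $x_1,\dots,x_q$ be distinct zeros of $F_{b_0}$ of multiplicity at most $m$. Let $\cE$ be the ring of germs at the points $(x_i,b_0)$, and $\fm$ the ideal of germs vanishing there. Put $\rho=m(r+2)$, let $a\ge q\rho$, and let $\mathfrak a\subset\cE_b$ be an ideal containing $\fm_b^t$. Suppose that $\Lambda:(B,b_0)\to\cP_a$ is smooth and that the components of $F-\Lambda$ lie in $\fm^{t\rho}+\mathfrak a\cE$.

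Then there is a smooth germ $\lambda:(B,b_0)\to\cP_a$, with $\lambda\equiv\Lambda$ modulo $\mathfrak a$, such that near the points $(x_i,b_0)$ the families $F$ and $\lambda$ have the same zeros, and the same derivatives up to order $r+1$ at these zeros.
\end{lemma}

\begin{proof}
Let $\mathcal I=\langle F\rangle$ and $M=\cE/\mathcal I^{r+2}$. By \ref{F1}, $\fm^m\subset\mathcal I+\fm_b\cE$, so $\fm^\rho M\subset\fm_bM$. By \ref{F3} and \ref{F2}, the monomials in $x$ of degree at most $a$ generate $M$ over $\cE_b$. The components of $F-\Lambda$ lie in $\mathfrak aM$. Expanding them in these generators gives $\lambda\equiv\Lambda$ modulo $\mathfrak a$ such that $F-\lambda$ has components in $\mathcal I^{r+2}$. In particular $\lambda=(\mathrm{Id}+Q)F$ for a matrix $Q$ vanishing at the points $(x_i,b_0)$. Both assertions follow.
\end{proof}

\subsection{Types of zeros}

For now the grid has mesh $1$. The \emph{label} of a zero consists of its inertia and the face containing it. Call a subset of $J^r$ \emph{periodic} if it is invariant under integer translations of the source and is semialgebraic over each cell.

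\begin{proposition}\label{prop:types}
There are integers $m,r$ and a partition of $\{j^rf(x):f(x)=0\}$ into periodic sets $A_0,\dots,A_{k+1},A_\infty$ with the properties below. The set $A_\infty$ is closed and has codimension at least $n+k+2$ in $J^r$. A zero with jet in $A_c$, $c\le k+1$, is said to have \emph{type} $c$.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} $A_c$ is a submanifold of codimension $n+c$, on which the multiplicity is at most $m$ and the label is locally constant.
\item\label{T2} At a zero $x$ of $f$ of type $c$, the image of $\dd_x(j^rf)$ meets $TA_c$ only in $0$.
\item\label{T3} Let $x_0$ be a zero of $F_{b_0}$ of type $c$ at which $j^rF$ is transverse to $A_c$. Let $U$ be a small ball about $x_0$, and $w(b)$ the sum of the types of the zeros of $F_b$ in $U$. Near $b_0$ we have $w\le c$, and the sets $\{w=i\}$ are submanifolds of codimension $i$ forming a Whitney stratification. For $b$ near $b_0$ in $Y=\{w=c\}$, there is exactly one zero in $U$, and it depends smoothly on $b\in Y$.
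\end{enumerate}
\end{proposition}

We first record the consequence for several zeros, since the proof uses it inductively. Let $x_1,\dots,x_q$ be distinct zeros of $F_{b_0}$, of types $c_i$. Say that $F$ is \emph{transverse} at them if the map $(x_1,\dots,x_q,b)\mapsto(j^rF(x_i,b))_i$ is transverse there to $\prod A_{c_i}$. By \ref{T2}, the space
\[
\mathcal N_i=TJ^r/(TA_{c_i}+\operatorname{im}\p_xj^rF)
\]
at $x_i$ has dimension $c_i$. Transversality means that $T_{b_0}B\to\bigoplus\mathcal N_i$ is onto. In particular it forces $\sum c_i\le\dim B$, and zeros of type $0$ impose no condition.

Assume transversality, and let $U_i,w_i,Y_i$ be given by \ref{T3}. Since $TY_i$ is the kernel of $T_{b_0}B\to\mathcal N_i$, the $Y_i$ are in general position. The common level sets of the $w_i$ therefore form a Whitney stratification near $b_0$. Each $w_i$ is upper semicontinuous by \ref{F4}, so it is locally constant on the level sets of $w=\sum w_i$. Hence:
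\begin{enumerate}[label=(T4)]
\item\label{T4} \emph{If $F$ is transverse at $x_1,\dots,x_q$, then \ref{T3} holds with $U=\bigcup U_i$, $c=\sum c_i$ and $Y=\bigcap Y_i$, with exactly one zero in each $U_i$ over $Y$.}
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:types}]
By \ref{F1}, choose $m$ so that zeros of multiplicity greater than $m$ have codimension at least $n+k+2$. Start with $r=m$. We shall raise $r$ finitely many times, replacing the sets already defined by their preimages. This preserves all their properties.

Let $c\le k+1$. Suppose that $A_0,\dots,A_{c-1}$ have been constructed, and that the remaining jets of zeros form a closed periodic set $W_c\subset J^r$ of codimension at least $n+c$. By stratifying $W_c$, choose a periodic open subset $A$ of $W_c$, possibly empty, which satisfies \ref{T1} and for which $W_c\setminus A$ has codimension greater than $n+c$.

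Put $\rho=m(r+2)$ and identify $J^\rho$ with $\R^n\times\cP_\rho$ by Taylor polynomials. Let $\tilde A\subset J^\rho$ be the preimage of $A$, and $\pi:\tilde A\to\cP_\rho$ the projection. We impose three conditions on $(x_0,f_0)\in\tilde A$.

\emph{First, $\pi$ is an immersion at $(x_0,f_0)$.} This holds on a dense open set, because $\pi$ has discrete fibres. It is equivalent to \ref{T2}. The image of the germ of $\tilde A$ is then a manifold germ $Y$ of codimension $c$.

\emph{Second, for $f\in Y$ near $f_0$ there is only one zero near $x_0$.} Consider the triples $(x,x',f)$ with $(x,f)\in\tilde A$ and $x'\neq x$ a zero of $f$ of multiplicity at most $m$. They form a set of dimension at most $\dim\tilde A$. Its frontier has smaller dimension, and contains $(x_0,x_0,f_0)$ if the condition fails. So this condition also holds on a dense open set.

Given these two conditions, fix a small ball $U$ about $x_0$. For $f\notin Y$ near $f_0$ there are at most $m$ zeros in $U$. They have types less than $c$, since $A$ is open in $W_c$. The polynomial family is transverse at them by \ref{F3}. By \ref{T4} for the earlier types, the semialgebraic sets $X_i=\{f\notin Y:w(f)=i\}$ have codimension $i$ and form a Whitney stratification of the complement of $Y$ near $f_0$.

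\emph{Third, each $X_i$ satisfies condition (b) over $Y$ near $f_0$.} The same sets $X_i$ serve for all nearby points of $\tilde A$. So this holds on a dense open set by \ref{F4}, which also shows that only the $X_i$ with $i<c$ then accumulate at $f_0$.

Let $A_c\subset\tilde A$ be the set where all three conditions hold. It is open and dense in $\tilde A$. It is periodic, since the conditions are first order and invariant under integer translations. The remaining jets form a closed periodic set $W_{c+1}$ of codimension greater than $n+c$. By construction, \ref{T3} holds for the polynomial family.

For a general $F$ as in \ref{T3}, let $f_0\in\cP_\rho$ be the Taylor polynomial of $F_{b_0}$ at $x_0$. Apply Lemma \ref{lem:model} with $\Lambda=f_0$, $t=1$ and $\mathfrak a=\fm_b$. Then $\lambda(b_0)=f_0$ and $j^r\lambda$ is transverse to $A$ at $(x_0,b_0)$, so $\lambda$ is transverse to $Y$. Near this point types are determined by $r$-jets, because $A_c$ is open in $\tilde A$. Thus $F$ and $\lambda$ have the same zeros with the same types, and \ref{T3} follows by pulling back under $\lambda$. We finish by setting $A_\infty=W_{k+2}$.
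\end{proof}

From now on $m$ and $r$ are fixed. For mesh $\delta$, the type of a zero $x$ of $f$ means the type of the zero $x/\delta$ of $f(\delta\,\cdot)$. This rescaling preserves inertia.

\subsection{Critical configurations}

Give both $\R^n$ and $\R^k$ the grid of mesh $\delta$. A \emph{configuration} of a map $f(x,\mu)$ is a tuple $(x_1,\dots,x_q,\mu)$, with $q\ge1$, in which the $x_i$ are distinct zeros of $f(\cdot,\mu)$ of types in $\{1,\dots,k+1\}$. We write $\Theta$ for the face containing $\mu$. The configuration is \emph{critical} if $q\le k+1$ and $f$, as a family over $\Theta$, is not transverse at it.

Put $N=3m(r+2)$ and $\cP=\cP_{(k+1)(N+1)}$. Let $\cR$ be the space of polynomial maps $\Lambda:\R^k\to\cP$ of degree at most $N$. For $q\le k+1$, its elements realise all $N$-jets at the points $(x_i,\mu)$.

For a configuration of $\Lambda\in\cR$ with $q\le k+1$, apply \ref{T4} to the polynomial family. This gives a Whitney stratification $\mathcal S$ of $\cP$ near $\Lambda(\mu)$, with a stratum $Y$ through $\Lambda(\mu)$. The configuration is critical exactly when some covector $\nu\ne0$ annihilates both $TY$ and $\dd\Lambda(T\Theta)$. Consider the following conditions on such a $\nu$.
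\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $\nu$ annihilates no limit, at $\Lambda(\mu)$, of tangent spaces to strata other than $Y$.
\item\label{S2} $\nu(\p_{\mu_i}\Lambda)\neq0$ for each coordinate $\mu_i$ that is constant on $\Theta$.
\item\label{S3} If $\phi$ vanishes on $Y$ and has differential $\nu$ at $\Lambda(\mu)$, then the Hessian of $\phi\circ\Lambda|_\Theta$ is nondegenerate on $H=T\Theta\cap\dd\Lambda^{-1}(TY)$.
\end{enumerate}
The form in \ref{S3} does not depend on $\phi$, since the difference of two choices has zero differential and a Hessian vanishing on $TY$. A critical configuration of $f$ is \emph{simple} if some $\Lambda\in\cR$, with the same $N$-jets as $f$ at the points $(x_i,\mu)$, satisfies \ref{S1}--\ref{S3} for every such $\nu$. This is a condition on $N$-jets.

\begin{lemma}\label{lem:codim}
Fix $q\le k+1$ and $\Theta$, and let $d_0=nq+\dim\Theta$. In the space of $N$-jets at tuples $(x_1,\mu),\dots,(x_q,\mu)$ with distinct $x_i$ and $\mu\in\Theta$, the critical configurations have codimension at least $d_0+1$. Those that are not simple have codimension at least $d_0+2$.
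\end{lemma}

\begin{proof}
Fix the types. The tuples $(x_1,\dots,x_q,f)$, with $f\in\cP$ having zeros of these types at the $x_i$, form a manifold immersed in $\cP$. Its unit conormal bundle has dimension $\dim\cP-1$. Given a point of this bundle, with covector $\nu$, and given $\mu^0\in\Theta$, the equations $\Lambda(\mu^0)=f$ and $\nu\circ\dd\Lambda|_{T\Theta}=0$ define an affine subspace of $\cR$ of codimension $\dim\cP+\dim\Theta$. So the tuples $(x_1,\dots,x_q,\mu^0,\Lambda,\nu)$ form a manifold of dimension $\dim\cR-1$.

Each of \ref{S1}--\ref{S3} fails on a nowhere dense, locally semialgebraic subset of this manifold. For \ref{S1}, the offending covectors lie in the frontiers of the conormal bundles of the other strata, and these frontiers have dimension less than $\dim\cP$. For the other two conditions, choose $v\in\cP$ with $\nu(v)=1$. Adding $t(\mu_i-\mu_i^0)v$ to $\Lambda$ changes the number in \ref{S2} by $t$. Adding $t|\mu-\mu^0|^2v$ changes the form in \ref{S3} by $2t\,\mathrm{Id}$.

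Now forget $\nu$. We obtain the stated codimensions in the space of all $(x_1,\dots,x_q,\mu^0,\Lambda)$, whose dimension is $d_0+\dim\cR$. Evaluation of jets is a surjective submersion from this space, and the lemma follows.
\end{proof}

\subsection{An isotopy preserving the grid}

Fix closed cubes $K\subset\R^n$ and $L\subset\R^k$, centred at $0$ and with integer vertices. Let $E=(1/4,4)$ and $E'=(1/2,2)$, and let $\delta\le1/4$ be a power of $2$.

\begin{definition}
A smooth map $F(x,\mu,e)$ on $\R^n\times\R^k\times E$ is \emph{$\delta$-admissible} if at no level $e\in E$ does one of the following occur, with zeros in $2K$ and parameters in $L$:
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} a zero whose jet lies in $A_\infty$;
\item\label{B2} a critical configuration of $F(\cdot,\cdot,e)$ that is not simple;
\item\label{B3} two critical configurations with different $\mu$, or one when $e\in\delta\Z$;
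\item\label{B4} a configuration with $q\le k+2$ at which $F$, as a family over $\Theta\times E$, is not transverse.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:isotopy}
Let $F^s$, $s\in I=(-1,2)$, be a smooth path of $\delta$-admissible maps, independent of $s$ for $e$ outside a compact subset of $E'$. Then a strongly fibred homeomorphism of $K\times L\times\overline{E'}$ carries the zeros of $F^0$ onto those of $F^1$ and preserves their inertia. It can be chosen to map each grid cell in $(x,\mu,e)$ onto itself, and to be the identity near $e=1/2$ and $e=2$.
\end{proposition}

\begin{proof}
Regard the path as a family $F$ with parameter $b=(\mu,e,s)\in L\times E\times I$. Since \ref{B1} is excluded, each $F_b$ has finitely many zeros in $2K$. Since \ref{B4} is excluded, at most $k+1$ of them have positive type, and $F^s$ is transverse at all of them as a family over $\Theta\times E$.

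\smallskip
\emph{Step 1: a stratification of the parameters.} Let $w_K(b)$ be the sum of the types of the zeros in $K$. We claim that the sets $\{\mu\in\Theta,\ w_K=c\}$ form a Whitney stratification.

Given $b_0$, apply \ref{T4} to the zeros of $F_{b_0}$ in $K$, obtaining $U$, $w$ and $Y$. The level sets of $w$ meet the faces of the $\mu$-grid transversally near $b_0$. The intersections form a Whitney stratification, which we call \emph{fine}. Near $b_0$ we have $w_K\le w$. Equality holds on $Y$, since over $Y$ the zeros keep their labels and so stay in $K$. Thus the proposed stratum through $b_0$ agrees near $b_0$ with the fine one, and is a manifold.

At a nearby point $b$, the fine stratum is cut out of its face by the manifolds \ref{T3} of all the zeros in $U$. The proposed stratum is cut out by those of the zeros in $K$ only, so its tangent space contains that of the fine stratum. Condition (b) at $b_0$ therefore follows from condition (b) for the fine strata. This proves the claim. It also shows that over each stratum the zeros in $K$ locally form disjoint smooth graphs with constant labels.

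\smallskip
\emph{Step 2: critical points.} Put $\psi(b)=(e,s)$. Let $\Gamma$ be the set of points where the restriction of $\psi$ to the stratum is not a submersion. It is closed by condition (a). Let $b_0=(\mu_0,e_0,s_0)\in\Gamma$, and let $S$ be its stratum. The zeros of positive type in $K$ then form a critical configuration, which is simple. Take $\Lambda$, $\mathcal S$ and $Y\subset\cP$ as in the definition of simple.

Apply Lemma \ref{lem:model} with $t=3$ and $\mathfrak a=\fm_b^3+\langle e-e_0,s-s_0\rangle$. Then $\lambda(\cdot,e_0,s_0)$ and $\Lambda$ have the same $2$-jet at $\mu_0$. The fine stratification is the pullback, under $\hat\lambda=(\lambda,\mu)$, of the product of $\mathcal S$ and the $\mu$-grid. The restriction of $\hat\lambda$ to $\{s=s_0\}$ is transverse to $Y\times\Theta$. So $\nu(\p_e\lambda)\neq0$, and we normalise it to be $1$. At $b_0$, on $\{\dd s=0\}$, we then have
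\[
\dd e=\hat\lambda^*\hat\nu,\qquad \hat\nu=\nu-\sum_i\nu(\p_{\mu_i}\Lambda)\,\dd\mu_i ,
\]
and $\hat\nu$ is conormal to $Y\times\Theta$. We claim that
\begin{equation}\label{eq:onto}
\text{$\dd\psi$ is onto on every limit at $b_0$ of tangent spaces to strata other than $S$.}
\end{equation}
Such a limit contains $\dd\hat\lambda^{-1}(\tau)$, where $\tau\supset TY\times T\Theta$ is a limit of tangent spaces to a product stratum other than $Y\times\Theta$. Suppose that $\alpha\,\dd e+\beta\,\dd s$ vanishes on $\dd\hat\lambda^{-1}(\tau)$. Then it equals $\hat\lambda^*\nu'$ for some $\nu'$ annihilating $\tau$. Restricting to $\{\dd s=0\}$ and using transversality gives $\nu'=\alpha\hat\nu$. By \ref{S1} and \ref{S2}, $\hat\nu$ does not annihilate $\tau$. Hence $\alpha=0$, then $\nu'=0$ and $\beta=0$. This proves \eqref{eq:onto}, and so $\Gamma\subset S$ near $b_0$.

On $S\cap\{s=s_0\}$ we have $e=e-\phi\circ\lambda$, with $\phi$ as in \ref{S3}. The right-hand side has a critical point at $b_0$ as a function on $\Theta\times E$. Its Hessian on the tangent space $H\times\{0\}$ of $S\cap\{s=s_0\}$ is nondegenerate by \ref{S3}. Also $s$ is a submersion on $S$. The Morse lemma with a parameter gives coordinates $(y,s)$ on $S$ in which
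\begin{equation}\label{eq:morse}
e=\gamma(s)+\sum\pm y_i^2,\qquad \Gamma=\{y=0\}.
\end{equation}

Since \ref{B3} is excluded, $\psi$ is injective on $\Gamma$, and $\Gamma$ avoids the levels $e\in\delta\Z$. From now on restrict to $B=L\times E'\times I$. Then $s:\Gamma\to I$ is a proper local diffeomorphism. So $\Gamma'=\psi(\Gamma)$ is a finite union of disjoint smooth graphs over $I$. Choose a smooth field $\p_s+\zeta(e,s)\p_e$ tangent to $\Gamma'$, with $\zeta=0$ near the levels $e\in\delta\Z$. Its flow straightens these graphs.

\smallskip
\emph{Step 3: the flow on the parameters.} Refine the stratification of $B$ into $\Gamma$, the sets $S'\setminus\psi^{-1}(\Gamma')$ and the sets $(S'\cap\psi^{-1}(\Gamma'))\setminus\Gamma$, where $S'$ runs over the old strata. Each new stratum maps submersively into $\Gamma'$ or its complement.

Away from $\Gamma$, the map $\psi$ is a submersion on the old strata. So condition (b) holds by transversality, and Thom's condition follows from condition (a). At $b_0\in\Gamma$, Thom's condition is trivial because $\psi|_\Gamma$ is an immersion. Condition (b) over $\Gamma$ is inherited by $S'\setminus\psi^{-1}(\Gamma')$. It holds for $(S\cap\psi^{-1}(\Gamma'))\setminus\Gamma$ because, by \eqref{eq:morse}, this is a punctured cone times an interval.

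It remains to check (b) for $S'\cap\psi^{-1}(\Gamma')$ with $S'\ne S$. By \eqref{eq:onto}, the limits of its tangent spaces have the form $\tau'\cap\ker\dd(e-\gamma(s))$, with $\tau'$ a limit of tangent spaces to $S'$. A corresponding limit of secants to $\Gamma$ lies in $\tau'$ by Step 1. It lies in the kernel because $e-\gamma(s)$ vanishes at both ends of each secant.

By \ref{F5}, the field $\p_s+\zeta\p_e$ lifts to a stratified field $v$ on $B$ with a continuous flow. This flow preserves the faces of the $\mu$-grid.

\smallskip
\emph{Step 4: the flow on the coordinates.} Let $Z$ be the zero set of $F$ in $K\times B$, and $\Omega$ its complement in $\R^n\times\R^k\times E'\times I$. Over a refined stratum $S$, the set $Z$ locally consists of smooth graphs $x=x_i(b)$. Choose a positive continuous function $r_S$ on $S$ smaller than each of the following: the distance to $\overline S\setminus S$; a third of the distance between any two zeros $x_i(b)$; and the distance from each $x_i(b)$ to the grid hyperplanes not containing it. Put
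\[
C_S=\{(x,b):b\in S,\ 0<|x-x_i(b)|\le r_S(b)\text{ for some }i\}.
\]
These finitely many sets are disjoint. They are closed in $\Omega$, because $Z$ is closed and $r_S\to0$ at the frontier of $S$.

There is a smooth $\xi:\Omega\to\R^n$ which equals $\dd x_i(v(b))$ on the part of $C_S$ around $x_i(b)$ and is tangent to every hyperplane of the $x$-grid. Indeed, near a point of $C_S$ we may extend $\dd x_i(v)$ smoothly off $S$, extending by zero the components that vanish because $x_i$ stays in one face. Near any other point we may take $0$. A partition of unity combines these choices. On $Z$ put $\xi=\dd x_i(v)$.

Along a trajectory $b(s)$ of $v$, the equation $\dot x=\xi(x,b(s))$ is smooth in $(x,s)$, since its right-hand side is independent of $x$ near each zero. It preserves the faces of the grid and has the zeros among its solutions. This defines a flow on $K\times B$ which preserves $Z$, the complement of $Z$, and the labels.

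The flow is continuous at points outside $Z$, by continuous dependence for differential equations in $\Omega$. Let $z_j\to z\in Z$, and fix a compact time interval. If the trajectories of the $z_j$ accumulated at a point outside $Z$, continuity of the backward flow there would give $z\notin Z$. So they approach uniformly the part of $Z$ over the base trajectory of $z$. That part consists of finitely many disjoint arcs. By connectedness, the trajectories converge to the arc through $z$. Thus the flow is continuous everywhere.

Let $\Psi_s$ be the map from time $0$ to time $s\in[0,1]$. It is a strongly fibred homeomorphism preserving the cells. Choose a continuous $\chi:\overline{E'}\to[0,1]$ which vanishes near the end points and differs from $1$ only at levels where, for $s\in[0,1]$, $\zeta=0$ and $F^s=F^0$. Then $(x,\mu,e)\mapsto\Psi_{\chi(e)}(x,\mu,e)$ has all the required properties.
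\end{proof}

\subsection{Admissibility at all small scales}

Put $d=(2k+2)(N+1)$, and let $\cQ$ be the space of polynomial maps $\R^{n+k}\to\R^n$ of degree at most $d$. With $\theta$ as in Theorem \ref{thm:main}, set
\[
\delta_j=2^{-\lfloor\theta j\rfloor},\qquad \eta_j=j2^{-j}.
\]

\begin{proposition}\label{prop:measure}
Let $g,h$ be smooth on $\R^{n+k}$. For almost every $p\in\cQ$ there is $j_0$ such that
\[
F=\frac{g(x,\mu)}{\sigma e}+h(x,\mu)+p(x,\mu)+u(x,\mu,e)
\]
is $\delta_j$-admissible whenever $j\ge j_0$, $\sigma=\pm2^{-j}$, and $u$ is smooth with $C^{d+1}$ norm at most $\eta_j$ on $2K\times L\times E$.
\end{proposition}

\begin{proof}
Fix a ball $\mathbb B\subset\cQ$, and write $\delta=\delta_j$, $\eta=\eta_j$. Each of the events \ref{B1}--\ref{B4} involves at most $2k+2$ points $(x_i,\mu)$, with at most two values of $\mu$, and one level $e$. Accordingly, choose $2k+2$ cells in $2K$, two in $L$ and one in $\overline E$, allowing repetitions. There are $O(\delta^{-\kappa})$ choices, where
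\[
\kappa=(2k+2)n+2k+1=\theta^{-1}-1.
\]
We show that the set of $p\in\mathbb B$ for which some $u$ produces an event in the chosen cells has volume $O(\eta)$. All constants will be independent of $j$ and of the cells. Since $\sum_j\delta_j^{-\kappa}\eta_j\le\sum_jj2^{-\theta j}<\infty$, the Borel--Cantelli lemma then proves the proposition.

\smallskip
\emph{Step 1: reduction to polynomials.} Let $\Xi$ be the union of the products of the chosen $x$-cells and $\mu$-cells. Fix an integer $N'$ with $\theta(N'-d-1)\ge2$. By \ref{F3}, there are polynomials $\tilde g,\tilde h$ of bounded degree and with bounded coefficients which have the same $N'$-jets as $g,h$ at a vertex of each product cell. On the $\delta$-neighbourhood of $\Xi$, the derivatives of $g-\tilde g$ and $h-\tilde h$ of order $i\le d+1$ are $O(\delta^{N'-i})$.

Take a cutoff $\chi$ supported in that neighbourhood, equal to $1$ near $\Xi$, with $i$th derivatives $O(\delta^{-i})$. Put
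\[
a=\frac{\tilde g}{\sigma e}+\tilde h,\qquad u'=u+\chi\Big(\frac{g-\tilde g}{\sigma e}+h-\tilde h\Big).
\]
Then $F=a+p+u'$ near $\Xi\times E$, and
\[
\|u'\|_{C^{d+1}}\le\eta+O(2^j\delta^{N'-d-1})=O(\eta).
\]

Suppose an event occurs at the level $e_0$. By \ref{F3}, there are $p_0,p_1\in\cQ$ of norm at most $C\eta$ having the same $N$-jets as $u'(\cdot,\cdot,e_0)$ and $\p_eu'(\cdot,\cdot,e_0)$ at the points involved. The same event then occurs for $a+p+p_0+(e-e_0)p_1$.

Let $\cB$ be the set of $p'\in\cQ$ such that, for some $e_0$ and some $|p_1|\le C\eta$, the map $a+p'+(e-e_0)p_1$ has an event at level $e_0$ in the chosen cells. We have shown that $p$ lies within $C\eta$ of $\cB$.

Near a cell with vertex $z$, the types are obtained from fixed semialgebraic sets by the substitution $x\mapsto(x-z)/\delta$. So $\cB$ is defined by one first order formula, whose parameters are $\delta$, $C\eta$, the vertices, and the coefficients of $\tilde g/\sigma$ and $\tilde h$. It therefore ranges over a fixed semialgebraic family. By Lemma \ref{lem:volume}(a), it is enough to prove that $\operatorname{vol}(\cB\cap\mathbb B)=O(\eta)$.

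\smallskip
\emph{Step 2: the events \ref{B1}--\ref{B3}.} These do not involve $p_1$. By \ref{F3}, the map sending $p'$, $e_0$ and the points to the jets of $a(\cdot,\cdot,e_0)+p'$ at those points is a submersion, even with $e_0$ fixed. We compare codimensions with the number of variables other than $p'$.

For \ref{B1}, the codimension is at least $n+k+2$ and there are $n+k+1$ variables. For \ref{B2}, Lemma \ref{lem:codim} gives $d_0+2$ against $d_0+1$. For two critical configurations it gives $d_0+d_0'+2$ against $d_0+d_0'+1$. For one critical configuration at a grid level it gives $d_0+1$ against $d_0$. In every case the corresponding $p'$ form a set of dimension less than $\dim\cQ$.

\smallskip
\emph{Step 3: the event \ref{B4}.} Let $\cB'\subset\cB$ be the set arising from this event. For $p'\in\cB'$ choose a witnessing configuration $z(p')$ and level $e_0(p')$, semialgebraically in $p'$ and the parameters. Almost every point of $\cB'$ has a neighbourhood in $\cQ$, contained in $\cB'$, on which these choices are $C^1$ and on which $q$, the types and $\Theta$ are constant. Consider such a point.

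Let $J(z,e,p')$ be the tuple of $r$-jets in $x$ of $a+p'$ at $z\in(\R^n)^q\times\Theta$, and put $\mathbf A=\prod A_{c_i}$. Failure of transversality gives a covector $\nu\neq0$ annihilating
\[
T\mathbf A,\qquad\operatorname{im}\p_zJ,\qquad \p_eJ+\p_{p'}J\,p_1,
\]
for some $|p_1|\le C\eta$. Differentiating the relation $J(z(p'),e_0(p'),p')\in\mathbf A$ gives
\[
\nu(\p_eJ)\,\dd e_0(v)+\nu(\p_{p'}J\,v)=0\qquad\text{for all }v\in\cQ.
\]
Since $(\p_zJ,\p_{p'}J)$ is onto, $\nu(\p_eJ)\ne0$. Taking $v=p_1$ now yields $\dd e_0(p_1)=1$. Therefore $|\nabla e_0|\ge1/(C\eta)$ almost everywhere on $\cB'$. By Lemma \ref{lem:volume}(b), $\operatorname{vol}(\cB'\cap\mathbb B)=O(\eta)$.
\end{proof}

\subsection{Two averaged functions suffice: proof of Theorem \ref{thm:main}}

By exhausting $D\times\Sigma$ with countably many compact sets, it suffices to treat one $K_0$. Choose an open $O\supset K_0$ with compact closure in $D\times\Sigma$, and cubes with $\overline O$ in the interior of $K\times L$. Modify $g,h$ away from $\overline O$ so that they are smooth on $\R^{n+k}$. Fix $p$ as in Proposition \ref{prop:measure}.

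Take any system with $(g_\ell,g_{\ell+1})=(g,h+p)$ on $O$, and let $G,R$ be given by Lemma \ref{lem:exact}. Cut $R$ off outside a neighbourhood of $\overline O\times\{0\}$. Choose a smooth $\beta$ with compact support in $E'$ such that $\sum_{j\in\Z}\beta(2^jt)=1$ for $t>0$. For a large $j_1\ge j_0$, put
\begin{align*}
G^0&=g+\e(h+p),\\
G^1&=G^0+\e^2R\sum_{j\ge j_1,\ j\text{ even}}\beta(2^j|\e|),\\
G^2&=G^1+\e^2R\sum_{j\ge j_1,\ j\text{ odd}}\beta(2^j|\e|).
\end{align*}
Then $G^2=G$ on $W=O\times(-\e_1,\e_1)$ for some $\e_1>0$.

Let $j\ge j_1$ be even and $\sigma=\pm2^{-j}$. Substitute $\e=\sigma e$ in
\[
F^s=\e^{-1}\big((1-s)G^0+sG^1\big),\qquad s\in I,
\]
keeping only the $j$th term of the sum. The other terms vanish for $e\in\overline{E'}$. This map has the form in Proposition \ref{prop:measure}, with $\|u\|_{C^{d+1}}=O(2^{-j})$. It is therefore $\delta_j$-admissible if $j_1$ is large. Proposition \ref{prop:isotopy} gives a homeomorphism over the interval $\e\in\sigma\overline{E'}$.

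These intervals have disjoint interiors. Extending by the identity, we obtain a strongly fibred bijection of $K\times L\times\R$ taking $Z_{G^0}$ onto $Z_{G^1}$. On the $j$th interval it moves $(x,\mu)$ by $O(\delta_j)$ and $\e$ by $O(2^{-j}\delta_j)$. Hence it and its inverse are continuous at $\e=0$ too, and it satisfies (ii).

For odd $j$, use in the same way the paths $F^s=\e^{-1}G^1+s\e R\beta(2^j|\e|)$. This gives a second homeomorphism, taking $Z_{G^1}$ onto $Z_{G^2}$. Let $\Phi$ be the composite, $U=W\cap\Phi^{-1}(W)$ and $V=\Phi(U)$. Then $\Phi$ satisfies (ii), and Lemma \ref{lem:exact} gives \eqref{eq:main}. Finally, $\Phi$ preserves the sign of $\e$ and matches the inertia of the zeros of $G^0/\e$ with that of the zeros of $G/\e$. The identity $\p_x\Pi=\exp(T\e^\ell\p_xG)$ gives (i).\qed

\subsection{Versality and persistence: proof of Theorem \ref{thm:versal}}

Assume (a), and take $G$ from Lemma \ref{lem:exact}. Let $\cE$ be the ring of germs in $(x,\mu,\e)$ at the origin. By \eqref{eq:versal} and \ref{F2}, the module $\cE^n/(\p_xG\cdot\cE^n+\langle G\rangle\cE^n)$ is generated by the $\p_{\mu_i}G$ over the germs in $(\mu,\e)$. So there are smooth germs $\xi(x,\mu,\e)$ and $\omega(\mu,\e)$, and a matrix germ $Q$, with
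\[
\p_\e G+\p_xG\,\xi+\p_\mu G\,\omega=QG.
\]
Let $\Phi(x,\mu,\e)$ be the time-$\e$ image of $(x,\mu,0)$ under the field $(\xi,\omega,1)$. It is a strongly fibred local diffeomorphism with $\Phi_3=\e$, equal to the identity on $\{\e=0\}$. Along its trajectories $G$ satisfies a homogeneous linear equation. Thus $\Phi$ takes $Z_g\times\R$ onto $Z_G$ locally, which proves (b).

Assume (b), and apply it to $\dot x=\e^\ell(g+\e h)$ for an arbitrary smooth $h$. By \eqref{eq:auto} and continuity, $(g+\e h)\circ\Phi$ vanishes on $Z_g\times\R$ near the origin. Write $\Phi^0=(\Phi_1,\Phi_2)|_{\e=0}$. Then $\Phi^0(Z_g)\subset Z_g$, and differentiation in $\e$ gives
\begin{equation}\label{eq:converse}
\dd g(\Phi^0(z))\,\p_\e(\Phi_1,\Phi_2)(z,0)+\Phi_3'(0)\,h(\Phi^0(z))=0\qquad(z\in Z_g),
\end{equation}
where $\Phi_3'(0)\ne0$. Taking $z=0$ and arbitrary constants $h$ shows that $\dd g(0)$ is onto. So $Z_g$ is a manifold near $0$, and $\Phi^0$ maps its germ onto itself.

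Since $\Phi_2$ does not depend on $x$, equation \eqref{eq:converse} now says that
\[
h+\p_xg\,\xi(x,\mu)+\p_\mu g\,\omega(\mu)
\]
vanishes on $Z_g$ for suitable smooth germs $\xi,\omega$. As $g$ is a submersion, the components of this map lie in $\langle g\rangle$. Setting $\mu=0$ puts the arbitrary germ $h(\cdot,0)$ in the right-hand side of \eqref{eq:versal}. This proves (a).\qed

\begin{thebibliography}{99}

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{CLN} M. R. C\^andido, J. Llibre and D. D. Novaes, Persistence of periodic solutions for higher order perturbed differential systems via Lyapunov--Schmidt reduction, \emph{Nonlinearity} 30 (2017); arXiv:1611.04807.

\bibitem{CN20} M. R. C\^andido and D. D. Novaes, On the torus bifurcation in averaging theory, \emph{J. Differential Equations} 268 (2020); arXiv:1810.02992.

\bibitem{CN22} M. R. C\^andido and D. D. Novaes, On the stability of smooth branches of periodic solutions for higher order perturbed differential equations, arXiv:2212.11812.

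\bibitem{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

\bibitem{GWPL} C. G. Gibson, K. Wirthm\"uller, A. A. du Plessis and E. J. N. Looijenga, \emph{Topological Stability of Smooth Mappings}, Lecture Notes in Math. 552, Springer, 1976.

\bibitem{GG} M. Golubitsky and V. Guillemin, \emph{Stable Mappings and Their Singularities}, Springer, 1973.

\bibitem{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse Theory}, Springer, 1988.

\bibitem{GH} J. Guckenheimer and P. Holmes, \emph{Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields}, Springer, 1983.

\bibitem{HSY} B. R. Hunt, T. Sauer and J. A. Yorke, Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces, \emph{Bull. Amer. Math. Soc.} 27 (1992), 217--238.

\bibitem{KH} V. Yu. Kaloshin and B. R. Hunt, Stretched exponential estimates on growth of the number of periodic points for prevalent diffeomorphisms I, \emph{Ann. of Math.} 165 (2007), 89--170.

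\bibitem{Ker} P. Kergin, A natural interpolation of $C^K$ functions, \emph{J. Approx. Theory} 29 (1980), 278--293.

\bibitem{Mar} J. Martinet, D\'eploiements versels des applications diff\'erentiables et classification des applications stables, in Lecture Notes in Math. 535, Springer, 1976, 1--44.

\bibitem{M76} J. N. Mather, How to stratify mappings and jet spaces, in Lecture Notes in Math. 535, Springer, 1976, 128--176.

\bibitem{M70} J. N. Mather, Notes on topological stability, \emph{Bull. Amer. Math. Soc.} 49 (2012), 475--506.

\bibitem{MM} C. A. Micchelli and P. Milman, A formula for Kergin interpolation in $\R^k$, \emph{J. Approx. Theory} 29 (1980), 294--296.

\bibitem{P} P. C. C. R. Pereira, Bifurcations in near-identity families of maps, arXiv:2612.11661.

\bibitem{PJN} P. C. C. R. Pereira, M. R. Jeffrey and D. D. Novaes, Averaging theory and catastrophes, arXiv:2409.11054.

\bibitem{SVM} J. A. Sanders, F. Verhulst and J. Murdock, \emph{Averaging Methods in Nonlinear Dynamical Systems}, 2nd ed., Springer, 2007.

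\bibitem{Tou} J.-C. Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.

\bibitem{Won} R. Wongkew, Volumes of tubular neighbourhoods of real algebraic varieties, \emph{Pacific J. Math.} 159 (1993), 177--184.

\bibitem{YC} Y. Yomdin and G. Comte, \emph{Tame Geometry with Application in Smooth Analysis}, Lecture Notes in Math. 1834, Springer, 2004.

\end{thebibliography}

\end{document}
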